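\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\ftimes}{\times^\lambda}
\newcommand{\nctimes}{\times^{\mathrm{nc}}}
\newcommand{\istimes}{\times^{\mathrm{is}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\title[C*-envelopes of Fock semicrossed products]{C*-envelopes of semicrossed products of operator algebras by submonoids of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Fock semicrossed product is the operator algebra generated by the regular representation of a semigroup action. We compute its C*-envelope, with an explicit Shilov ideal, when any submonoid $P$ of a discrete group $G$ acts on any unital operator algebra by unital completely contractive endomorphisms. The endomorphisms need not extend to the C*-envelope of the coefficient algebra. We then determine exactly when the C*-envelope is a full corner of a reduced crossed product by $G$, compatibly with the generators. This holds for every action of $P$ if and only if $P\subseteq G$ satisfies the weak Toeplitz condition. This extends a theorem of Humeniuk on actions of lattice ordered abelian semigroups on C*-algebras.
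\end{abstract}

\subjclass[2020]{47L55, 47L65, 46L55}
\keywords{semicrossed product, C*-envelope, Shilov ideal, crossed product, Toeplitz condition}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Preliminaries}

An action $\alpha$ of a semigroup $P$ on an operator algebra $A$ can be recorded in a semicrossed product, which is generated by $A$ and operators $v_s$, $s\in P$, satisfying $av_s=v_s\alpha_s(a)$. The construction goes back to Arveson \cite{Arv67} and Peters \cite{Pet}, and its history is told in \cite{DFKsurvey}. When $P$ lies in a group $G$, the programme of Davidson, Fuller, and Kakariadis \cite{DFK} asks whether the C*-envelope of a semicrossed product is a full corner of a crossed product by $G$.

For the Nica-covariant semicrossed product of a C*-algebra, the answer is yes when $P=\Z_+$ \cite{Kak,KK} and when $P=\Z_+^n$ \cite{DFK}. Humeniuk \cite[Theorems 3.14 and 4.2]{Hum} proved it for every lattice ordered abelian group $(G,P)$. He embeds $A$ in a $G$-C*-algebra $B$ of $A$-valued functions on $G$, describes the largest invariant ideal $I\triangleleft B$ that misses $A$, and shows that
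\begin{equation}\label{eq:humeniuk}
C_e^\ast(A\nctimes P)\cong (p_A+I)\left(\frac BI\rtimes G\right)(p_A+I),
\end{equation}
where $p_A$ is the unit of $A$. In this setting $A\nctimes P$ coincides with the algebra $A\ftimes P$ generated by the Fock representation. The latter makes sense for every operator algebra $A$ and every submonoid $P$ of a group, and it is the subject of this paper.

When $A$ is a C*-algebra, $A\ftimes P$ is the tensor algebra of a product system. Following \cite{DorKat,DKKLL}, Sehnem \cite[Theorem 5.1]{Seh22} identified the C*-envelope of such a tensor algebra, for every $P\subseteq G$, with the reduced form of her covariance algebra \cite{Seh19}. That description is by a Fell bundle, and does not decide whether \eqref{eq:humeniuk} holds. For semigroup C*-algebras and their crossed product analogues, descriptions as full corners come from the Toeplitz condition of X.~Li \cite{Li13} and its weak form, due to Cuntz, Echterhoff, and Li \cite{CEL}. See also Hossain and Sundar \cite{HS} for related results on dynamical systems and product systems.

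Less is known when $A$ is not selfadjoint. The computations we know of assume that the action extends to $C_e^\ast(A)$ \cite{KK,DKdisk,DKdil,DFK}. Kakariadis and Katsoulis \cite[Theorem 2.5]{KK} treat one injective endomorphism of a C*-cover that preserves the Shilov ideal, and in \cite[Remark 2.7]{KK} they point to the need for a version without that assumption. The theorem of Brix, Bruce, and Dor-On \cite{BBD} that normal coactions extend to the C*-envelope allows non-selfadjoint algebras, but it provides a grading of the envelope rather than a formula for it.

\subsection{Main Results}

Let any submonoid $P$ of a group $G$ act on any unital operator algebra $A$ by unital completely contractive endomorphisms. We build the product dilation $B$ from $C_e^\ast(A)$-valued functions on $G$, and prove that $C_e^\ast(A\ftimes P)$ is the C*-algebra generated by $A\ftimes P$ in $(B/I)\rtimes_rG$, for an explicit ideal $I$ (Theorems \ref{thm:envelope} and \ref{thm:explicit}).

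Humeniuk's ideal is made from the kernels of the $\alpha_s$. These are of no use here, as the $\alpha_s$ do not act on $C_e^\ast(A)$. For $S\subseteq P$, we replace $\bigcap_{s\in S}\ker\alpha_s$ by the smallest ideal $K(S)\triangleleft C_e^\ast(A)$ such that
\[
\|a+K(S)\|\le\sup_{s\in S}\|\alpha_s(a)\|\quad\text{for all matrices $a$ over $A$.}
\]
With this change, his formula for $I$ has a version that is valid in full generality.

We then give a necessary and sufficient condition on $(A,\alpha,P)$ for the C*-envelope to be a corner of some reduced crossed product by $G$, compatibly with the generators (Theorem \ref{thm:corner}). When the condition holds,
\begin{equation}\label{eq:main}
C_e^\ast(A\ftimes P)\cong (p_A+I)\left(\frac BI\rtimes_r G\right)(p_A+I),
\end{equation}
and $B/I$ is the only minimal dilation with this property. The condition holds for all actions of $P$ if and only if $P\subseteq G$ satisfies the weak Toeplitz condition (Corollary \ref{cor:toeplitz}). So \eqref{eq:main} is true for every spanning cone in an abelian group, every left Ore monoid, and every quasi-lattice order, and we obtain the exact class of pairs $(G,P)$ to which \eqref{eq:humeniuk} extends.

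For C*-algebras $A$, the identification of the envelope in Theorem \ref{thm:envelope} is a concrete form of Sehnem's theorem, and we do not claim that case as new. To our knowledge, the computation for general $A$ is new already when $P=\Z_+$, and the characterization of corners is new already for C*-algebras. The proofs of these results do not use \cite{Seh22} or \cite{BBD}. As in Humeniuk's main theorem, all systems are unital; we do not extend his nonunital corollary.

\subsection{Structure of This Paper}

Section \ref{sec:background} fixes notation. In Section \ref{sec:main} we introduce the dilations, state the main theorems, and deduce Corollary \ref{cor:toeplitz}. Section \ref{sec:shilov} computes the Shilov ideal, and Section \ref{sec:corners} proves the characterization of corners. Section \ref{sec:applications} treats completely isometric actions, the case $P=\Z_+$, and a pair $(G,P)$ for which \eqref{eq:main} always fails. It ends with a short companion result for isometric semicrossed products.

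\section{Background}\label{sec:background}

Throughout, $G$ is a discrete group with identity $e$, and $P\subseteq G$ is a submonoid. Ideals are closed and two-sided. We apply maps to matrices entrywise, and write $K$ for $M_n(K)$ in quotient norms. If $K$ is an ideal in a C*-algebra $D\subseteq B(H)$, its annihilator $K^\perp$ is an ideal, the closed span $[KH]$ reduces $D$, and for every matrix $d$ over $D$,
\begin{equation}\label{eq:perp}
\|d\|=\max\{\|d+K\|,\|d+K^\perp\|\},\qquad \|d+K^\perp\|=\big\|d|_{[KH]}\big\|.
\end{equation}

A \textbf{dynamical system} $(A,\alpha,P)$ consists of a unital operator algebra $A$ and unital completely contractive endomorphisms $\alpha_s$, $s\in P$, with $\alpha_e=\mathrm{id}$ and $\alpha_{st}=\alpha_t\alpha_s$. For $S\subseteq P$ and a matrix $a$ over $A$, put
\[
\|a\|_S:=\sup_{s\in S}\|\alpha_s(a)\|,\qquad \|a\|_\emptyset:=0.
\]

The \textbf{C*-envelope} $C_e^\ast(A)$ is the C*-cover of $A$ onto which every C*-cover maps by a $\ast$-homomorphism fixing $A$ \cite{Ham}. The kernel of this map is the \textbf{Shilov ideal}. It is the largest ideal of the cover whose quotient map is completely isometric on $A$. A unital completely contractive representation of $A$ on $H$ is \textbf{maximal} if $H$ reduces every completely contractive representation on a space $L\supseteq H$ that compresses to it. By Dritschel and McCullough \cite{DM}, $C_e^\ast(A)$ has a faithful unital representation whose restriction to $A$ is maximal. We fix one, and write
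\[
A\subseteq D:=C_e^\ast(A)\subseteq B(H).
\]
We also use Arveson's extension theorem and Stinespring's theorem \cite{Pau}.

On $H\otimes\ell^2(P)$, define
\[
\tilde a(\xi\otimes\delta_t)=\alpha_t(a)\xi\otimes\delta_t,\qquad V_s(\xi\otimes\delta_t)=\xi\otimes\delta_{st}.
\]
The \textbf{Fock semicrossed product} $A\ftimes P$ is the closed span of the operators $V_s\tilde a$. For abelian $P$ it is the Fock algebra of \cite[Chapter 3]{DFK}. Given finitely many $a_s\in M_n(A)$, set $a_g=0$ for all other $g\in G$. Compressing to finite sets gives
\begin{equation}\label{eq:focknorm}
\Big\|\sum_sV_s\tilde a_s\Big\|=\sup_{E\subseteq P\text{ finite}}\big\|[\alpha_r(a_{tr^{-1}})]_{t,r\in E}\big\|.
\end{equation}
The right side involves only the matrix norms of $A$. So any other unital completely isometric representation of $A$ yields the same algebra.

\begin{rem}\label{rem:nica}
Let $(G,P)$ be a lattice ordered abelian group. If $A$ is a C*-algebra, then $A\ftimes P=A\nctimes P$ by \cite[Theorem 4.2.9]{DFK} and \cite{BLi}; see \cite[Section 2]{Hum}. For general $A$, the algebra $A\ftimes P$ is universal for pairs consisting of a unital completely contractive representation $\pi$ and a Nica-covariant contractive representation $T$ with
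\[
\pi(a)T_s=T_s\pi(\alpha_s(a)),\qquad \pi(a)^\ast T_s=T_s\pi(\alpha_s(a))^\ast .
\]
Indeed, the Fock pair satisfies these relations. Conversely, $\alpha$ and $\pi$ extend to the maximal C*-cover $C^\ast_{\max}(A)$, and the relations say that the extended pair is covariant. It is therefore completely contractive on $C^\ast_{\max}(A)\ftimes P$, which contains $A\ftimes P$ by \eqref{eq:focknorm}. In the same way, every relative semicrossed product of \cite{KK} for a unital endomorphism equals $A\ftimes\Z_+$.

If the second relation is simply dropped, no analogue of \eqref{eq:humeniuk} is possible, even for $P=\Z_+$. The generator would be an isometry in the C*-envelope, so the contractive and isometric semicrossed products would agree. This fails for the bidisc algebra \cite[Remark 2.8]{KK}.
\end{rem}

If $\beta$ is an action of $G$ on a C*-algebra $B$, the reduced crossed product $B\rtimes_rG$ is densely spanned by elements $bu_g$, where $u_gbu_g^\ast=\beta_g(b)$. This is opposite to the convention in \cite{Hum}. For a finite sum $x=\sum_gx(g)u_g$, with coefficients in $M_n(B)$, the regular representation gives
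\begin{equation}\label{eq:rednorm}
\|x\|=\sup_{E\subseteq G\text{ finite}}\|x_E\|,\qquad x_E:=[\beta_{g^{-1}}(x(gk^{-1}))]_{g,k\in E}.
\end{equation}
The maps $x\mapsto x(g)u_g$ extend to contractive projections $\mathbb E_g$ on $B\rtimes_rG$. See \cite[Section 4.1]{BO}.

\section{Main Results}\label{sec:main}

Fix a dynamical system $(A,\alpha,P)$. We adapt \cite[Definition 3.1]{Hum}, putting a norm inequality in place of Nica-covariance.

\begin{defn}\label{def:dilation}
Let $(B,\beta,G)$ be a C*-dynamical system and $\iota:A\to B$ a completely isometric homomorphism. Write $p_A=\iota(1)$, $\iota_g=\beta_g\iota$, and $q_g=\beta_g(p_A)$. We call $B$ an \textbf{automorphic dilation} of $(A,\alpha,P)$ if
\begin{itemize}
\item[(1)] $\iota(a)q_s=q_s\iota(a)=\iota_s(\alpha_s(a))$ for all $a\in A$ and $s\in P$.
\end{itemize}
The dilation is \textbf{dominated} if
\begin{itemize}
\item[(2)] every $q_g$ commutes with $\iota(A)$, and $\|\iota(a)q_g\|\le\|a\|_{P\cap gP}$ for all matrices $a$ over $A$,
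\end{itemize}
and \textbf{minimal} if
\begin{itemize}
\item[(3)] the algebras $\iota_g(A)$, $g\in G$, generate $B$ as a C*-algebra.
\end{itemize}
An ideal $J\triangleleft B$ is an \textbf{$A$-boundary ideal} if $a\mapsto\iota(a)+J$ is completely isometric.
\end{defn}

Properties (1)--(3) pass to quotients by invariant $A$-boundary ideals. Humeniuk's Nica-covariant dilations are dominated, since they satisfy $\iota(a)q_g=q_g\iota(a)=\iota_{g\vee0}(\alpha_{g\vee0}(a))$.

Each $q_g$ is a contractive idempotent, and hence a projection. Translating (1) gives
\begin{equation}\label{eq:translate}
\iota_g(a)q_h=q_h\iota_g(a)=\iota_h(\alpha_{g^{-1}h}(a))\qquad\text{whenever }h\in gP.
\end{equation}
In particular $q_s\le p_A$ for $s\in P$. So the elements $v_s:=u_sp_A$ form a semigroup of isometries in the corner $p_A(B\rtimes_rG)p_A$. Property (1) is equivalent to
\begin{equation}\label{eq:covariance}
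\iota(a)v_s=v_s\iota(\alpha_s(a)),\qquad \iota(a)^\ast v_s=v_s\iota(\alpha_s(a))^\ast.
\end{equation}
A \textbf{word} is a finite product of letters $\iota(a)$, $\iota(a)^\ast$, $v_s$, $v_s^\ast$. These letters have \textbf{degrees} $e$, $e$, $s$, $s^{-1}$, and the degree of a word is the product of the degrees of its letters. A word of degree $g$ lies in $Bu_g$.

For C*-algebras and lattice ordered abelian groups, the next construction is due to Zahmatkesh \cite{Zah} and Humeniuk \cite{Hum}.

\begin{defn}\label{def:product}
Let $G$ act on $\ell^\infty(G,D)$ by $\beta_g(b)_h=b_{g^{-1}h}$, and define
\[
\iota(a)_h=\begin{cases}\alpha_h(a)&h\in P,\\0&h\notin P.\end{cases}
\]
The \textbf{product dilation} is the C*-algebra $B$ generated by all $\beta_g\iota(A)$.
\end{defn}

Here $q_g$ is the indicator function $1_{gP}$, which is central. Properties (1)--(3) are immediate from the formulas. From now on $B$ denotes the product dilation, and other dilations carry a prime.

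\begin{prop}\label{prop:embed}
There is a faithful representation of $B\rtimes_rG$ on $H\otimes\ell^2(G)$ in which $p_A$ is the projection onto $H\otimes\ell^2(P)$, $\iota(a)=\tilde a$, and $v_s=V_s$. Thus
\[
A\ftimes P\subseteq\calT:=C^\ast(A\ftimes P)\subseteq p_A(B\rtimes_rG)p_A.
\]
This corner is full, and is generated by $\iota(A)$ and the elements $p_Au_gp_A$, $g\in G$. If $J\triangleleft B$ is an invariant $A$-boundary ideal, then the canonical map $B\rtimes_rG\to(B/J)\rtimes_rG$ is completely isometric on $A\ftimes P$.
\end{prop}

\begin{proof}
Let $b\in B$ act by $\xi\otimes\delta_h\mapsto b_h\xi\otimes\delta_h$, and let $u_g$ act as $1\otimes\lambda_g$. This pair is covariant. For a finite sum $x=\sum_gx(g)u_g$, a finite set $E\subseteq G$, and $h\in G$, the compression of $x$ to $H\otimes\ell^2(Eh)$ has matrix
\begin{equation}\label{eq:compress}
[x(gk^{-1})_{gh}]_{g,k\in E}=(x_E)_h.
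\end{equation}
Taking suprema over $h$ and $E$, we see from \eqref{eq:rednorm} that the representation is isometric. The images of $p_A$, $\iota(a)$, and $v_s$ are as stated.

The ideal generated by $p_A$ contains every $\iota_g(a)=u_g\iota(a)u_g^\ast$, so the corner is full. As $p_A$ is central in $B$, the corner is densely spanned by the elements $(p_Ab)(p_Au_gp_A)$, and $p_AB$ is generated by the elements $p_A\iota_g(a)=(p_Au_gp_A)\iota(a)(p_Au_gp_A)^\ast$.

Finally, let $x=\sum_sv_s\iota(a_s)=\sum_s\iota_s(a_s)u_s$, with $a_s\in M_n(A)$, and let $E\subseteq P$ be finite. Then $x_E=[\iota_{r^{-1}}(a_{tr^{-1}})]_{t,r\in E}$, so \eqref{eq:translate} gives
\[
p_Ax_E=\iota\big([\alpha_r(a_{tr^{-1}})]_{t,r\in E}\big).
\]
The norm of this matrix is unchanged modulo $J$. By \eqref{eq:focknorm} and \eqref{eq:rednorm}, the image of $x$ in the quotient has norm at least $\|x\|$.
\end{proof}

The last assertion parallels \cite[Proposition 3.1]{Seh22}. Our first theorem is proved in Section \ref{sec:shilov}, where $I$ is also written down.

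\begin{thm}\label{thm:envelope}
Let $P$ be a submonoid of a group $G$, and let $(A,\alpha,P)$ be a dynamical system with product dilation $B$.
\begin{itemize}
\item[(1)] There is a largest invariant $A$-boundary ideal $I\triangleleft B$. More generally, every minimal dominated automorphic dilation $B'$ has a largest invariant $A$-boundary ideal $I'$, and $B'/I'\cong B/I$ by an equivariant isomorphism fixing $A$.
\item[(2)] Let $Q:B\rtimes_rG\to(B/I)\rtimes_rG$ be the canonical map. The Shilov ideal of $A\ftimes P$ in $\calT$ is $\calT\cap\ker Q$. That is,
\[
C_e^\ast(A\ftimes P)\cong Q(\calT).
\]
\end{itemize}
\end{thm}

To say when $Q(\calT)$ fills the corner, we need a graded form of X.~Li's constructible ideals \cite{Li13}.

\begin{defn}\label{def:path}
A \textbf{path} to $g\in G$ is a sequence $\gamma=(g_0,\ldots,g_m)$, $m\ge1$, with $g_0=e$, $g_m=g$, and $g_{j-1}^{-1}g_j\in P\cup P^{-1}$ for all $j$. Put $X(\gamma)=\bigcap_jg_jP$. A set is \textbf{$g$-constructible} if it is a finite, possibly empty, union of sets $X(\gamma)$ for paths $\gamma$ to $g$.
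\end{defn}

Every $g$-constructible set $X$ satisfies $XP\subseteq X\subseteq P\cap gP$ and $1_X\in B$.

\begin{lem}\label{lem:words}
If $X$ is $g$-constructible, then $1_Xu_g$ lies in the $\ast$-algebra generated by the $v_s$. Conversely, every linear combination of words of degree $g$ has the form $b1_Xu_g$, with $b\in B$ and $X$ $g$-constructible.
\end{lem}

\begin{proof}
Given a path $\gamma$, let $d_j=g_{j-1}^{-1}g_j$. Each $p_Au_{d_j}p_A$ has the form $v_s$ or $v_s^\ast$, and their product is $q_{g_0}\cdots q_{g_m}u_g=1_{X(\gamma)}u_g$. If $w=1_Xu_g$ and $w'=1_{X'}u_g$, then $1_{X\cup X'}u_g=w+w'-ww^\ast w'$. This proves the first claim.

A letter of degree $d$ has the form $bu_d$ with $b=p_Abq_d$. So a word whose letters have degrees $d_1,\ldots,d_m$ has its coefficient supported in $X(\gamma)$, where $g_j=d_1\cdots d_j$. The second claim follows by taking a union.
\end{proof}

Our second theorem is proved in Section \ref{sec:corners}.

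\begin{thm}\label{thm:corner}
For a dynamical system $(A,\alpha,P)$, the following are equivalent.
\begin{itemize}
\item[(i)] There are a C*-dynamical system $(B',\beta',G)$, a projection $p'\in B'$, and a $\ast$-isomorphism of $C_e^\ast(A\ftimes P)$ onto $p'(B'\rtimes_rG)p'$ that carries $A$ into $B'$ and each $V_s$ to $u_sp'$.
\item[(ii)] $Q(\calT)$ is the full corner $(p_A+I)((B/I)\rtimes_rG)(p_A+I)$.
\item[(iii)] For each $g\in G$ there is a $g$-constructible set $X$ such that
\[
\|a\|=\sup\{\|\alpha_s(a)\|\mid s\in P,\ hs\in X\}
\]
for all $h\in P\cap gP$ and all matrices $a$ over $A$.
\end{itemize}
Any $B'$ as in \textup{(i)} is an automorphic dilation. If it is minimal, then $B'\cong B/I$ by an equivariant isomorphism fixing $A$.
\end{thm}

Let $C^\ast_\lambda(P)$ be the C*-algebra generated by the left shifts on $\ell^2(P)$. The inclusion $P\subseteq G$ satisfies the \textbf{weak Toeplitz condition} \cite[Definition 4.5]{CEL} if $1_P\lambda_g1_P\in C_\lambda^\ast(P)$ for every $g\in G$.

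\begin{cor}\label{cor:toeplitz}
For a submonoid $P$ of a group $G$, the following are equivalent.
\begin{itemize}
\item[(a)] Every dynamical system over $P$ satisfies the conditions of Theorem \ref{thm:corner}.
\item[(b)] Every dynamical system $(\C^2,\alpha,P)$ satisfies them.
\item[(c)] $P\cap gP$ is $g$-constructible for every $g\in G$.
\item[(d)] $P\subseteq G$ satisfies the weak Toeplitz condition.
\end{itemize}
In this case $\calT=p_A(B\rtimes_rG)p_A$. If $G$ is also exact, the Shilov ideal is $p_A(I\rtimes_rG)p_A$.
\end{cor}

\begin{proof}
Clearly (a) implies (b). Assume (b). Let $\alpha_s=\mathrm{id}$ if $s$ is invertible in $P$, and $\alpha_s(x,y)=(y,y)$ otherwise. This is an action, since $st$ is invertible in $P$ exactly when $s$ and $t$ are. Take $X$ as in Theorem \ref{thm:corner}(iii) and $a=(1,0)$. For each $h\in P\cap gP$ there must be an invertible $s$ with $hs\in X$, and then $h\in XP\subseteq X$. This gives (c).

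Since $1_P\lambda_g1_P=1_{P\cap gP}\lambda_g$, Lemma \ref{lem:words} with $A=\C$ shows that (c) implies (d). If (d) holds, then for any system $p_Au_gp_A=1\otimes1_P\lambda_g1_P\in\calT$. So $\calT$ is the whole corner by Proposition \ref{prop:embed}, and (a) follows on applying $Q$. For exact $G$ we have $\ker Q=I\rtimes_rG$ \cite[Theorem 5.1.10]{BO}.
\end{proof}

\begin{eg}\label{eg:ore}
Suppose $G=P^{-1}P$, as for a spanning cone in an abelian group or a left Ore monoid. For $g=s^{-1}t$, the path $\gamma=(e,s^{-1},g)$ has $X(\gamma)=P\cap gP$. If instead $(G,P)$ is quasi-lattice ordered, then $P\cap gP$ is empty or equals some $hP$, which is $X(\gamma)$ for $\gamma=(e,h,g)$. So \eqref{eq:main} holds for all systems in these cases. Together with Remark \ref{rem:nica} and Theorem \ref{thm:envelope}(1), this contains \cite[Theorem 3.14]{Hum}.
\end{eg}

\section{Explicit Computation of the Shilov Ideal}\label{sec:shilov}

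Let $S\subseteq P$, and consider the ideals $K\triangleleft D$ such that
\begin{equation}\label{eq:K}
\|a+K\|\le\|a\|_S\quad\text{for all matrices $a$ over $A$.}
\end{equation}
The ideal $D$ is one of them. The quotient norm by an intersection of ideals is the supremum of the quotient norms, so there is a smallest one. We denote it by $K(S)$. Then $K(\emptyset)=D$, and $S\subseteq S'$ implies $K(S')\subseteq K(S)$. Also, $K(S)=0$ if and only if $\|a\|=\|a\|_S$ for all matrices $a$. If $A$ is a C*-algebra, then $K(S)=\bigcap_{s\in S}\ker\alpha_s$.

\begin{defn}\label{def:I}
For a finite set $F\subseteq G$, define
\[
S_F:=\bigcup_{f\in F,\ e\notin fP}P\cap fP,\qquad K_F:=K(S_F),
\]
and
\[
I_F:=\{b\in B\mid b_h\in K_{h^{-1}F}^\perp\text{ for all }h\in G\}.
\]
Let $I$ be the closure of $\bigcup_FI_F$.
\end{defn}

This definition is modelled on \cite[Definition 4.1]{Hum} and \cite[Section 3.1]{Seh19}, and reduces to the former in Humeniuk's setting. Note that
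\begin{equation}\label{eq:S}
S_{h^{-1}F}=\{s\in P\mid h\notin fP\text{ and }hs\in fP\text{ for some }f\in F\}.
\end{equation}
The ideals $I_F$ increase with $F$, and $\beta_g(I_F)=I_{gF}$. So $I$ is an invariant ideal, and for matrices $b$ over $B$,
\begin{equation}\label{eq:quotient}
\|b+I\|=\inf_F\|b+I_F\|,\qquad\|b+I_F\|=\sup_{h\in G}\|b_h+K_{h^{-1}F}^\perp\|.
\end{equation}

\begin{thm}\label{thm:explicit}
Theorem \ref{thm:envelope} holds with the ideal $I$ of Definition \ref{def:I}.
\end{thm}

The proof takes four lemmas. The first is a quantitative version of the induction in \cite[Lemma 4.3]{Hum}.

\begin{lem}\label{lem:boundary}
$I$ is an $A$-boundary ideal.
\end{lem}

\begin{proof}
Fix a matrix $a$ over $A$ and a finite set $F$, and put $N=\|\iota(a)+I_F\|$. We show that $\|\alpha_h(a)\|\le N$ for all $h\in P$, by induction on
\[
m(h):=|\{f\in F\mid h\notin fP\}|.
\]
Let $S=S_{h^{-1}F}$. By \eqref{eq:S}, $m(hs)<m(h)$ for every $s\in S$. In particular $S$ is empty when $m(h)=0$. By \eqref{eq:K} and the inductive hypothesis,
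\[
\|\alpha_h(a)+K(S)\|\le\sup_{s\in S}\|\alpha_{hs}(a)\|\le N.
\]
Also $\|\alpha_h(a)+K(S)^\perp\|\le N$ by \eqref{eq:quotient}. So $\|\alpha_h(a)\|\le N$ by \eqref{eq:perp}. Taking $h=e$ and then the infimum over $F$ gives $\|a\|\le\|\iota(a)+I\|$.
\end{proof}

The next lemma is where the maximality of $A\subseteq B(H)$ enters. It replaces the observation that an element of $\bigcap_{s\in S}\ker\alpha_s$ annihilates every function supported on $S$.

\begin{lem}\label{lem:key}
Let $\psi:A\to B(L)$ be a completely contractive homomorphism, where $L\supseteq H$ and $P_H\psi(a)|_H=a$ for all $a\in A$. Then $H$ reduces $\psi(A)$. Suppose $R$ is a projection that commutes with $\psi(A)$ and satisfies $\|\psi(a)R\|\le\|a\|_S$ for all matrices $a$. Then $R$ vanishes on $[K(S)H]$.
\end{lem}

\begin{proof}
The projection $\psi(1)$ compresses to the identity on $H$, so $H\subseteq\psi(1)L$. By maximality, $H$ reduces $\psi(A)$.

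Let $W=R|_H:H\to L$. Then $Wa=\psi(a)W$ and $Wa^\ast=\psi(a)^\ast W$ for $a\in A$. Hence $W^\ast W$ commutes with $A$, and so with $D$. In particular $H_0:=(\ker W)^\perp$ reduces $D$. In the polar decomposition $W=U|W|$, the operator $U$ maps $H_0$ isometrically into $RL$, and $Ua=\psi(a)U$ on $H_0$. Therefore
\[
\big\|a|_{H_0}\big\|\le\|\psi(a)R\|\le\|a\|_S
\]
for all matrices $a$. So the kernel of the representation $d\mapsto d|_{H_0}$ of $D$ satisfies \eqref{eq:K}, and must contain $K(S)$. It follows that $K(S)H\subseteq H_0^\perp=\ker W$.
\end{proof}

\begin{lem}\label{lem:dominated}
Let $B'$ be a dominated automorphic dilation, and let $F\subseteq G$ be finite. Let $b\in B$ be a $\ast$-polynomial without constant term in elements $\iota_f(a)$, where $f\in F$ and $a\in A$. Let $b'\in B'$ be the same polynomial in the elements $\iota'_f(a)$. Then
\[
\|b_h+K_{h^{-1}F}^\perp\|\le\|b'q'_h\|\qquad\text{for all }h\in G.
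\]
\end{lem}

\begin{proof}
The map $\iota'_h(a)\mapsto a$ is unital and completely contractive on a unital subalgebra of $q_h'B'q_h'$. Extend it to a unital completely positive map $q_h'B'q_h'\to B(H)$, and precompose with the compression of $B'$ by $q_h'$. Stinespring's theorem gives a $\ast$-representation $\Psi$ of $B'$ on some $L\supseteq H$ such that $\psi:=\Psi\iota'_h$ compresses to the identity representation of $A$. By Lemma \ref{lem:key}, $H$ reduces $\psi(A)$, and $\Psi(q_h')$ is the identity on $H$.

Put $H'=[K_{h^{-1}F}H]$. We claim that for $f\in F$, $a\in A$, and $\xi\in H'$,
\[
\Psi(\iota'_f(a))\xi=\iota_f(a)_h\,\xi,\qquad\Psi(\iota'_f(a))^\ast\xi=\iota_f(a)_h^\ast\,\xi.
\]
If $h=fs$ with $s\in P$, then \eqref{eq:translate} shows that the left sides are $\psi(\alpha_s(a))\xi=\alpha_s(a)\xi$ and $\psi(\alpha_s(a))^\ast\xi=\alpha_s(a)^\ast\xi$, as required.

If $h\notin fP$, the right sides vanish. Let $S=P\cap h^{-1}fP$, which is contained in $S_{h^{-1}F}$. By Definition \ref{def:dilation}(2), translated by $h$, the projection $R=\Psi(q'_f)$ satisfies the hypotheses of Lemma \ref{lem:key} for $S$. So $R$ vanishes on $[K(S)H]\supseteq H'$. Since $q_f'$ is the unit of $\iota_f'(A)$, the left sides vanish too.

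As $H'$ reduces $D$, the claim gives $\Psi(b'q_h')\xi=b_h\xi$ for all $\xi\in H'$. Now apply \eqref{eq:perp}.
\end{proof}

The last lemma runs a similar argument in the C*-envelope of the semicrossed product. There the $u_g$ are unavailable, so we follow each word letter by letter.

\begin{lem}\label{lem:maximal}
Let $\theta:\calT\to C_e^\ast(A\ftimes P)$ be the canonical surjection. Then $\|Q(x)\|\le\|\theta(x)\|$ for all $x\in\calT$.
\end{lem}

\begin{proof}
Apply the theorems of Arveson and Stinespring to the map $\theta(x)\mapsto x$ on $\theta(A\ftimes P)$. We obtain a unital $\ast$-representation $\Phi$ of $\calT$ on a space $L\supseteq H\otimes\ell^2(P)$, factoring through $\theta$, such that $\Phi(x)$ compresses to $x$ for each $x\in A\ftimes P$. We first record how $\Phi$ acts on $\xi\otimes\delta_t$, for $\xi\in H$ and $t\in P$.
\begin{itemize}
\item[(a)] The isometry $\Phi(v_s)$ compresses to the isometry $v_s$, so it agrees with $v_s$ on $H\otimes\ell^2(P)$. Consequently $\Phi(v_s^\ast)(\xi\otimes\delta_t)=\xi\otimes\delta_{s^{-1}t}$ when $t\in sP$.
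\item[(b)] By Lemma \ref{lem:key}, $\Phi(\iota(a))$ and $\Phi(\iota(a)^\ast)$ act on $H\otimes\delta_e$ as $a$ and $a^\ast$. Since $\xi\otimes\delta_t=\Phi(v_t)(\xi\otimes\delta_e)$, the relations \eqref{eq:covariance} show that they agree with $\iota(a)$ and $\iota(a)^\ast$ on all of $H\otimes\ell^2(P)$.
\item[(c)] If $g=t^{-1}s$ and $\xi\in[K(P\cap gP)H]$, then $\Phi(v_s^\ast)(\xi\otimes\delta_t)=0$. Indeed, the projection $v_t^\ast v_sv_s^\ast v_t=p_Aq_g$ lies in $\calT$, commutes with $\iota(A)$, and satisfies $\|\iota(a)p_Aq_g\|=\|a\|_{P\cap gP}$. By Lemma \ref{lem:key}, its image under $\Phi$ annihilates $\xi\otimes\delta_e$. Hence so does $\Phi(v_s^\ast v_t)$.
\end{itemize}

It suffices to treat a linear combination $x$ of words. Let $C\subseteq G$ be a finite set containing $e$ and the degree of $y_j\cdots y_1$, for every $j$ and every word $y_m\cdots y_1$ used in $x$. Fix a finite set $E\subseteq G$, and put $F=(CE)^{-1}$. Let $h\in G$ and $H'=[K_{h^{-1}F}H]$. We claim that
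\begin{equation}\label{eq:agree}
\Phi(x)\eta=x\eta\qquad\text{for all }\eta\in H'\otimes\ell^2(Eh\cap P).
\end{equation}

Take $\eta=\xi\otimes\delta_{kh}$ with $\xi\in H'$, $k\in E$, and $kh\in P$, and take a word $y_m\cdots y_1$ used in $x$. We prove by induction on $j$ that $\Phi(y_j\cdots y_1)\eta=y_j\cdots y_1\eta$. This vector is either zero, or has the form $\xi'\otimes\delta_t$ with $\xi'\in H'$ and $t=ckh\in P$, where $c$ is the degree of $y_j\cdots y_1$.

By (a) and (b), the inductive step is clear unless $y_{j+1}=v_s^\ast$ and $t\notin sP$. In that case $v_s^\ast(\xi'\otimes\delta_t)=0$. Since $s^{-1}c\in C$, we have
\[
g:=t^{-1}s=h^{-1}(s^{-1}ck)^{-1}\in h^{-1}F,
\]
and $e\notin gP$ because $t\notin sP$. So $P\cap gP\subseteq S_{h^{-1}F}$, and $\xi'\in[K(P\cap gP)H]$. By (c), $\Phi(v_s^\ast)(\xi'\otimes\delta_t)=0$ as well. This proves \eqref{eq:agree}.

Since $x=p_Axp_A$, it follows that the compression of $x$ to $H'\otimes\ell^2(Eh)$ has norm at most $\|\Phi(x)\|\le\|\theta(x)\|$. By \eqref{eq:compress} and \eqref{eq:perp}, this says that
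\[
\|(x_E)_h+K_{h^{-1}F}^\perp\|\le\|\theta(x)\|.
\]
The set $F$ does not depend on $h$. So \eqref{eq:quotient} gives $\|x_E+I\|\le\|x_E+I_F\|\le\|\theta(x)\|$. Take the supremum over $E$ and apply \eqref{eq:rednorm} to $B/I$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:envelope} and \ref{thm:explicit}]
Let $B'$ be a minimal dominated dilation. For $b$ and $b'$ as in Lemma \ref{lem:dominated}, that lemma and \eqref{eq:quotient} give $\|b+I\|\le\|b'\|$. So $b'\mapsto b+I$ is well defined, and extends to an equivariant surjective $\ast$-homomorphism $\rho:B'\to B/I$ fixing $A$. By Lemma \ref{lem:boundary}, $I':=\ker\rho$ is an invariant $A$-boundary ideal.

If $J\triangleleft B'$ is any invariant $A$-boundary ideal, then $B'/J$ is again a minimal dominated dilation. So $\rho$ factors through $B'/J$, and $J\subseteq I'$. When $B'=B$, the map $\rho$ is the quotient map and $I'=I$. This proves (1).

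By Lemma \ref{lem:boundary} and Proposition \ref{prop:embed}, $Q$ is completely isometric on $A\ftimes P$. So $\calT\cap\ker Q$ lies in the Shilov ideal $\ker\theta$. Lemma \ref{lem:maximal} gives the opposite inclusion, and (2) follows.
\end{proof}

\section{Characterization of Full Corners}\label{sec:corners}

This section proves Theorem \ref{thm:corner}. We identify $C_e^\ast(A\ftimes P)$ with $Q(\calT)$. In computations modulo $I$, we use the same symbol for an element of $B$ and its coset.

\begin{lem}\label{lem:local}
Let $g\in G$, and let $b\in B$ be supported in $P\cap gP$. If $bq_h\in I$ for every $h\in P\cap gP$, then $b\in I$.
\end{lem}

\begin{proof}
Given $\varepsilon>0$, choose a finite set $F$ containing $e$ and $g$, and a $\ast$-polynomial $c$ in the algebras $\iota_f(A)$, $f\in F$, with $\|b-c\|<\varepsilon$. After multiplying by $p_Aq_g$, we may assume $c$ is supported in $P\cap gP$. For $h\in P\cap gP$, Lemma \ref{lem:dominated} with $B'=B/I$ gives
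\[
\|c_h+K_{h^{-1}F}^\perp\|\le\|cq_h+I\|<\varepsilon.
\]
So $\|c+I\|\le\varepsilon$ by \eqref{eq:quotient}, and $\|b+I\|<2\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:corner}]
To see that (ii) implies (i), take $B'=B/I$.

Assume (iii). Fix $g$, and let $X=\bigcup_iX(\gamma_i)$ be the set provided. Let $F$ consist of all terms of the paths $\gamma_i$, and put $Y=(P\cap gP)\setminus X$. Suppose $h\in Y$, $s\in P$, and $hs\in X(\gamma_i)$. Since $h\notin X(\gamma_i)$, some term $f$ of $\gamma_i$ has $h\notin fP$, while $hs\in fP$. So $s\in S_{h^{-1}F}$ by \eqref{eq:S}. Condition (iii) now shows that $K_{h^{-1}F}=0$ for every $h\in Y$. Therefore $1_Y\in I_F$, and by Lemma \ref{lem:words},
\[
Q(p_Au_gp_A)=Q(1_{P\cap gP}u_g)=Q(1_Xu_g)\in Q(\calT).
\]
By Proposition \ref{prop:embed}, (ii) holds.

Assume (i). Let $\Theta:p'(B'\rtimes_rG)p'\to Q(\calT)$ be the inverse of the given isomorphism, and let $\iota':A\to B'$ be the resulting embedding. The relations \eqref{eq:covariance} hold in $Q(\calT)$, so they hold for $\iota'$ and $v'_s=u_sp'$. Thus $B'$ is an automorphic dilation. Words span a dense subspace of both algebras, and $\Theta$ sends each word to the corresponding word. Hence $\Theta$ intertwines the projections $\mathbb E_g$.

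Fix $g$. It follows that $\Theta(p'u_gp')$ is a limit of linear combinations of words of degree $g$. So $\Theta(p'u_gp')=c_gu_g$ for some $c_g\in B/I$. By Lemma \ref{lem:words}, there is a $g$-constructible set $X$ with
\[
\|c_g-c_g1_X\|<1.
\]
Let $h\in P\cap gP$. Then $g^{-1}h\in P$, and $(p'u_gp')v'_{g^{-1}h}=v'_h$. Applying $\Theta$ gives $c_gu_hp_A=u_hp_A$, that is,
\begin{equation}\label{eq:cg}
c_gq_h=q_h\quad\text{in }B/I.
\end{equation}
So the projection $q_h-q_h1_X=(c_g-c_g1_X)q_h$ has norm less than one in $B/I$, and is zero there. For any matrix $a$ over $A$, we conclude that
\[
\|a\|=\|\iota_h(a)+I\|=\|\iota_h(a)1_X+I\|\le\sup\{\|\alpha_s(a)\|\mid s\in P,\ hs\in X\}\le\|a\|.
\]
This proves (iii).

It remains to prove uniqueness. Since $c_gu_g$ lies in the corner, $c_g=c_g1_{P\cap gP}$. By \eqref{eq:cg} and Lemma \ref{lem:local}, $c_g=1_{P\cap gP}$ in $B/I$. Multiplying $\Theta(p'u_gp')$ by its adjoint gives $\Theta(p'q'_gp')=Q(p_Aq_g)$. So $p'q_g'p'$ is a projection, which forces $p'$ and $q'_g$ to commute. Applying $\Theta$ once more shows that $q_g'$ commutes with $\iota'(A)$ and that $\|\iota'(a)q'_g\|\le\|a\|_{P\cap gP}$. Thus $B'$ is dominated.

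If $B'$ is minimal, Theorem \ref{thm:envelope}(1) gives an equivariant surjection $\rho:B'\to B/I$ fixing $A$. The induced map of crossed products agrees with $\Theta$ on words, so it is injective on the corner. As $p'$ is central in $B'$, we get $p'\ker\rho=0$. By invariance, $q'_g\ker\rho=0$ for all $g$, and minimality gives $\ker\rho=0$.
\end{proof}

\section{Applications and Examples}\label{sec:applications}

\subsection{Completely Isometric Actions}

For $P=\Z_+$, the next result removes the assumption on the Shilov ideal from \cite[Theorem 2.5]{KK}. It requires no Toeplitz condition.

\begin{prop}\label{prop:isometric}
The projection $p_A+I$ is the identity of $B/I$ if and only if $G=PP^{-1}$ and every $\alpha_s$ is completely isometric. In this case
\[
C_e^\ast(A\ftimes P)\cong(B/I)\rtimes_rG,
\]
and the automorphism $\beta_{s^{-1}}$ of $B/I$ extends $\alpha_s$.
\end{prop}

\begin{proof}
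If $p_A+I$ is the identity, then so is each $q_g+I$. Hence $\|a\|=\|\iota(a)q_g+I\|\le\|a\|_{P\cap gP}$. So $P\cap gP$ is never empty, which means $G=PP^{-1}$. Taking $g=s\in P$ gives $\|a\|\le\|\alpha_s(a)\|$.

Conversely, assume both conditions. Then every $P\cap gP$ is nonempty, and $K(S)=0$ for every nonempty $S$. For $F=\{e,g\}$, it follows that $K_{h^{-1}F}=0$ whenever $h\notin P\cap gP$. So $p_A-q_g\in I_F$ for all $g$, and $p_A+I$ is the identity. To check Theorem \ref{thm:corner}(iii), choose $h_0\in P\cap gP$. The set $X=h_0P$ is $g$-constructible by the path $(e,h_0,g)$, and it meets every $hP$. The last assertion is \eqref{eq:translate} with $g=s^{-1}$ and $h=e$.
\end{proof}

\subsection{The Case \texorpdfstring{$P=\Z_+$}{P=Z+}}

Here the system is a single endomorphism $\alpha$. Let $K:=K(\{1\})$, the smallest ideal of $C_e^\ast(A)$ with $\|a+K\|\le\|\alpha(a)\|$ for all matrices $a$. The following extends \cite[Proposition 3.20]{Hum}.

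\begin{prop}\label{prop:Z}
For any unital completely contractive endomorphism of a unital operator algebra, \eqref{eq:main} holds with
\[
I=B\cap c_0(\Z,K^\perp).
\]
\end{prop}

\begin{proof}
By Example \ref{eg:ore}, we need only identify $I$. For a finite set $F\subseteq\Z$, each $K_{F-h}$ contains $K$. It equals $K$ if $h+1\in F$, and equals $D$ for large $h$. Every element of $B$ vanishes at $-\infty$. So $I_F\subseteq c_0(\Z,K^\perp)$. Conversely, $b\in B\cap c_0(\Z,K^\perp)$ is the limit of the elements $b(q_{-N}-q_N)\in I_{\{-N,\ldots,N\}}$.
\end{proof}

\begin{eg}\label{eg:disc}
Let $A$ be the disc algebra, so $D=C(\T)$. Let $\alpha(f)=f\circ\varphi$, where $\varphi\in A$ and $\|\varphi\|\le1$. Finite Blaschke products $\varphi$ are treated in \cite{DKdisk}. In general,
\[
K=C_0(\T\setminus\varphi(\T)).
\]
Indeed, evaluation at a point of $\T\cap\varphi(\T)$ is dominated by $\|\alpha(\cdot)\|$. At any other $w\in\T$, the peak function $(1+\bar wz)/2$ shows that it is not.

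For $\varphi(z)=z/2$ we get $K=D$ and $I=0$. So the C*-envelope is $\calT$, and $v_1$ remains a proper isometry there, although $\alpha$ is injective.

Now let $\varphi$ be the square of a conformal map of the disc onto its upper half. Then $\varphi(\T)=\T\cup[0,1]$. So $\alpha$ is completely isometric, but does not extend to a $\ast$-endomorphism of $C(\T)$. Let $Y\subseteq\overline{\mathbb D}^{\Z}$ be the closure of the set of orbits $(z_n)_{n\in\Z}$, $z_{n+1}=\varphi(z_n)$, that meet $\T$. We claim that
\[
C_e^\ast(A\ftimes\Z_+)\cong C(Y)\rtimes\Z,
\]
where $\Z$ acts by the shift. Since $K=0$, the norm on $B/I$ is $\limsup_{n\to\infty}\|b_n\|$. This unital commutative algebra is generated by the cosets $\zeta_k$ of $\iota_{-k}(z)$, $k\in\Z$. Writing $\varphi^{n}$ for iterates, any $\ast$-polynomial $f$ satisfies
\[
\|f(\zeta_{-m},\ldots,\zeta_m)\|=\limsup_{n\to\infty}\ \sup_{w\in\T}|f(\varphi^{n-m}(w),\ldots,\varphi^{n+m}(w))|.
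\]
Every point of $\T$ has a preimage in $\T$. So the inner supremum is taken over the orbits with $z_{-n}\in\T$, and it increases with $n$. By the maximum principle, an orbit that meets $\T$ has $z_{-n}\in\T$ for all large $n$. The right side is therefore $\sup_Y|f|$, and Proposition \ref{prop:isometric} proves the claim. Note that $z$ is unitary in $C_e^\ast(A)$, but its image $\zeta_0$ in $C_e^\ast(A\ftimes\Z_+)$ is not.
\end{eg}

\subsection{Failure of the Corner Description}

Inclusions that fail the weak Toeplitz condition are known; see \cite{Li22} for Baumslag--Solitar monoids. By Corollary \ref{cor:toeplitz}, each of them has an action on $\C^2$ for which Theorem \ref{thm:corner}(i) fails. It can also fail for every action.

\begin{eg}\label{eg:fail}
Let $G$ be the group of maps $x\mapsto2^nx+m$, with $n\in\Z$ and $m\in\Z[1/2]$, under composition. The maps $s(x)=2x$ and $t(x)=2x+1$ generate a free monoid $P$, consisting of the maps with $n\ge0$ and $m\in\{0,\ldots,2^n-1\}$. For $g(x)=x+1$,
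\[
P\cap gP=P\setminus\{s^n\mid n\ge0\}=\bigsqcup_{j\ge0}s^jtP.
\]
The isometries $v_s$ and $v_t$ have orthogonal ranges, so each nonzero word in them and their adjoints reduces to some $v_rv_{r'}^\ast$. By the proof of Lemma \ref{lem:words}, each nonempty $X(\gamma)$ therefore has the form $rP$. If $\gamma$ is a path to $g$, this set lies in just one of the sets $s^jtP$. So any $g$-constructible set misses $s^jtP$ for large $j$, and Theorem \ref{thm:corner}(iii) fails at $h=s^jt$ and $a=1$.

Thus no system over this $P\subseteq G$ satisfies Theorem \ref{thm:corner}(i). By Example \ref{eg:ore}, every system does once the same monoid is placed in the free group.
\end{eg}

\subsection{Isometric Semicrossed Products}

For abelian $P$, the C*-envelope of the algebra $A\istimes P$, which is universal for all isometric covariant pairs, was computed for automorphic systems in \cite[Theorem 3.3.1]{DFK}. We close by observing that it is a full corner for every system. This is a formal consequence of Laca's dilation theorem, and it gives no explicit description of the coefficient algebra.

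We use the following case of \cite[Section 2]{Lac}. Let $G=P-P$ be abelian, and let $P$ act on a unital C*-algebra $C_0$ by injective endomorphisms $\theta_s$. Then there is a system $(B',\beta',G)$ with $C_0\subseteq B'$, such that $\beta'_s$ extends $\theta_s$ and $\bigcup_s\beta'_{-s}(C_0)$ is dense. Put $p'=1_{C_0}$ and $w_s=u_sp'$. The corner $p'(B'\rtimes G)p'$ is full, and is universal for a unital representation of $C_0$ and a semigroup of isometries satisfying $w_sxw_s^\ast=\theta_s(x)$.

\begin{prop}\label{prop:laca}
Let $G=P-P$ be abelian, and let $(A,\alpha,P)$ be a dynamical system. Then $C_e^\ast(A\istimes P)$ is isomorphic to a full corner $p'(B'\rtimes G)p'$, by a map that carries $A$ into $B'$ and the generating isometries to $u_sp'$.
\end{prop}

\begin{proof}
Let $C=C_e^\ast(A\istimes P)$. The generators $v_s$ are isometries in one C*-cover, and hence in $C$. The gauge action of $\widehat G$ extends to $C$. Its fixed point algebra $C_0$ contains $A$, and $\theta_s(x)=v_sxv_s^\ast$ defines an action of $P$ on $C_0$ by injective endomorphisms. Laca's theorem gives a $\widehat G$-equivariant surjection $p'(B'\rtimes G)p'\to C$ that fixes $C_0$ and sends $w_s$ to $v_s$. The union of the spaces $w_s^\ast C_0w_s$ is dense in the fixed point algebra $p'B'p'$, and
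\[
\|w_s^\ast xw_s\|=\|\theta_s(1)x\theta_s(1)\|=\|v_s^\ast xv_s\|\qquad(x\in C_0).
\]
So the surjection is isometric on $p'B'p'$. Averaging over $\widehat G$ is faithful, so it is injective.
\end{proof}

\end{document}
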